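\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rt}[1]{\mathsf{#1}}

\title{SB-labelings of quotients of $s$-weak order,\\ framing lattices, and Coxeter weak orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lacina showed that $s$-weak order and the $s$-Tamari lattice have SB-labelings. We extend this to all of their lattice quotients, to all framing lattices, and to all quotients of framing lattices. We then determine exactly when the analogous statement holds for a finite Coxeter group: every lattice quotient of its weak order has an SB-labeling if and only if each irreducible component has type $A_n$, $B_n$, $H_3$, or $I_2(m)$. This proves M\"uhle's conjecture on SB-labelings of Cambrian lattices in those types. We disprove the conjecture in type $D_4$. In particular, semidistributive lattices and trim lattices need not have SB-labelings, which answers questions of McConville and M\"uhle.
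\end{abstract}

\section{Introduction}

In \cite{HM}, Hersh and M\'esz\'aros defined \textbf{SB-labelings}, edge labelings of a lattice which force each open interval to have the homotopy type of a sphere or a ball. They found such labelings for distributive lattices, for weak order on finite Coxeter groups, and for the Tamari lattice. M\"uhle \cite{Mu} added join-distributive lattices to the list. Lacina \cite{La} added the \textbf{$s$-weak order} and the \textbf{$s$-Tamari lattice} of Ceballos and Pons \cite{CP}.

These two lattices now belong to much larger families. Philippe and Pilaud \cite{PP} described the lattice quotients of $s$-weak order. Von Bell and Ceballos \cite{vBC} attached a \textbf{framing lattice} to every framed triangulation of a flow polytope. Framing lattices include $s$-weak order for $s$ with positive entries \cite{GMPTY}, as well as the alt $\nu$-Tamari, cross-Tamari, grid-Tamari, and permutree lattices. Our first result extends Lacina's theorem to both families.

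\begin{theorem}\label{thm:A}
Let $L$ be $s$-weak order or the $s$-Tamari lattice for any weak composition $s$, or any framing lattice. Then every lattice quotient of $L$ admits an SB-labeling.
\end{theorem}

Taking $s=(1,\dots,1)$ covers every quotient of weak order on permutations. Since weak order has an SB-labeling in every Coxeter type, one might expect the same of its quotients in every type. Our second result says precisely when this is so.

\begin{theorem}\label{thm:B}
Let $W$ be a finite Coxeter group. Every lattice quotient of weak order on $W$ admits an SB-labeling if and only if each irreducible component of $W$ has type $A_n$, $B_n$, $H_3$, or $I_2(m)$.
\end{theorem}

These are known as the \textbf{coincidental types}. The same list arises in \cite[Theorem 1.2]{Mu} from a different question, the distributivity of Bruhat order on sortable elements. The best known quotients of weak order are the Cambrian lattices, and M\"uhle conjectured in \cite[Section 3.1]{Mu} that they all admit SB-labelings. Theorem~\ref{thm:B} proves this in the coincidental types. In general the conjecture is false.

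\begin{theorem}\label{thm:C}
Let $W$ have type $D_4$, with $s_0$ the central node of its diagram. The Cambrian lattice of the Coxeter element $s_0s_1s_2s_3$ admits no SB-labeling.
\end{theorem}

McConville \cite{Mc} proved that open intervals of meet-semidistributive lattices are always homotopy balls or spheres. This already gives the topological consequences of Theorems~\ref{thm:A} and~\ref{thm:B}; what is new here is the existence or nonexistence of the labelings. He left open whether every meet-semidistributive lattice has an SB-labeling, and M\"uhle asked the same of semidistributive lattices and of trim lattices. The $50$-element lattice of Theorem~\ref{thm:C} is semidistributive and trim \cite{IT}, so all three answers are negative. They remain negative for polygonal lattices whose Hasse diagram is the graph of a simple polytope.

Our positive results come from a strengthening of the SB condition which passes to quotients. Lacina's description of the join of two covers shows that his labelings satisfy it. For framing lattices we label by the left corners of Berggren and Chenevi\`ere \cite{BC}, who used them to define cubical coordinates. In types $A$ and $B$ our label records which coordinate changes in the cubic realizations of \cite{ReDim,Po}.

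Section~\ref{sec:back} collects background. Sections~\ref{sec:quot} and~\ref{sec:fram} prove Theorem~\ref{thm:A}. Section~\ref{sec:coin} constructs labelings in the coincidental types. Section~\ref{sec:neg} gives the obstructions in types $D_4$, $F_4$, and $H_4$, and completes the proofs of Theorems~\ref{thm:B} and~\ref{thm:C}. No proof relies on a computer search.

\section{Background}\label{sec:back}

\subsection{Background on lattices}

All lattices are finite. An \textbf{edge} is a cover relation $u\lessdot v$. A \textbf{polygon} is an interval with exactly two maximal chains, its \textbf{sides}, which share only their endpoints. We read sides from bottom to top. A lattice is \textbf{polygonal} if $[u,v\vee w]$ is a polygon whenever $v$ and $w$ are distinct covers of $u$, and dually.

For a congruence $\equiv$ on $L$, write $[u]$ for the class of $u$. Classes are intervals. An edge $u\lessdot v$ is \textbf{contracted} if $u\equiv v$. Otherwise $[u]\lessdot[v]$ is an edge of the quotient.

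\begin{theorem}[{\cite[Section 9-6]{ReCh}}]\label{thm:force}
A set of edges of a polygonal lattice is the set contracted by some congruence if and only if the following holds in each polygon. If the set contains the first edge of one side or the last edge of the other side, then it contains both, along with all edges which are neither first nor last on their side.
\end{theorem}

\subsection{Background on SB-labelings}

\begin{definition}[{\cite[Definition 3.4]{HM}}]
An edge labeling $\lambda$ of a lattice is an \textbf{SB-labeling} if, whenever $v$ and $w$ are distinct covers of $u$, we have $\lambda(u,v)\ne\lambda(u,w)$ and the set of labels on each saturated chain from $u$ to $v\vee w$ is exactly $\{\lambda(u,v),\lambda(u,w)\}$.
\end{definition}

If there is an SB-labeling and $[u,v]$ has $d\ge1$ atoms, then the open interval $(u,v)$ is homotopy equivalent to $S^{d-2}$ when $v$ is the join of these atoms, and is contractible otherwise \cite[Theorem 3.7]{HM}.

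\subsection{Background on $s$-weak order}

Let $s=(s(1),\dots,s(n))$ be a weak composition. The elements of $s$-weak order are the planar rooted trees with internal vertices $1,\dots,n$, decreasing away from the root, in which $i$ has $s(i)+1$ children. The $s$-Tamari lattice is a sublattice. In either lattice each edge is a rotation along a pair $(a,b)$ with $a<b$, and \textbf{Lacina's labeling} gives that edge the label $a$. We need only the following fact.

\begin{theorem}[{\cite[Lemmas 3.16--3.18, 4.11, 4.12, and proof of Theorem 3.19]{La}}]\label{thm:lacina}
In $s$-weak order or the $s$-Tamari lattice, distinct edges $T\lessdot Z$ and $T\lessdot Q$ have distinct labels, say $a<c$. The interval $[T,Z\vee Q]$ is a polygon. One side has label sequence $(a,c)$ or $(a,a,c)$, and the other has $(c,a)$ or $(c,a,a)$.
\end{theorem}

\subsection{Background on framing lattices}

Let $G$ be a directed multigraph on $\{1,\dots,n\}$ with all arcs increasing, unique source $1$, and unique sink $n$. The other vertices are \textbf{inner}. A \textbf{framing} linearly orders the incoming arcs and the outgoing arcs at each inner vertex. A \textbf{route} is a path from $1$ to $n$. We identify it with its indicator vector in the space $F$ of real functions on arcs which conserve flow at the inner vertices.

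For a route $R$ through an inner vertex $v$, let $Rv$ and $vR$ be its parts before and after $v$. To compare $Rv$ with $R'v$, follow them backward from $v$ and compare the first arcs which differ. Compare $vR$ with $vR'$ in the same way, moving forward. We say $R$ is \textbf{clockwise} from $R'$ at $v$ if $Rv<R'v$ and $vR>vR'$. Two routes are \textbf{coherent} if neither is clockwise from the other anywhere. A \textbf{clique} is a set of pairwise coherent routes.

\begin{theorem}[{\cite{DKK}, \cite[Part 1]{vBC}}]\label{thm:framback}
The maximal cliques are the facets of a triangulation of the convex hull of the routes, and each is a basis of $F$. They form a lattice, the \textbf{framing lattice}, in which $C\lessdot C'$ exactly when $C'$ arises from $C$ by replacing a route $R$ with a route $R'$ such that $R$ is clockwise from $R'$ at some vertex. The maximal cliques containing a given clique form an interval.
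\end{theorem}

\subsection{Background on weak order and Cambrian lattices}\label{sec:camb}

Let $W$ be a finite Coxeter group. The elements, edges, and polygons of its weak order correspond to the chambers, walls, and codimension two faces of the Coxeter arrangement \cite{ReCh}. The positive roots orthogonal to a codimension two face form a \textbf{rank two subsystem}, which we list in angular order as $\gamma_0,\dots,\gamma_r$. We call $\gamma_0,\gamma_r$ its \textbf{ends} and the other roots \textbf{interior}. One side of the polygon crosses the corresponding hyperplanes in this order, and the other side crosses them in reverse order.

For a Coxeter element $c$, the \textbf{$c$-Cambrian lattice} is weak order restricted to the $c$-sortable elements. It is a quotient of weak order \cite{ReSort}, and is semidistributive and polygonal. Each edge crosses a wall of the Cambrian fan, and we call the positive root normal to that wall the \textbf{root of the edge}. Let $U(u)$ be the set of roots of edges going up from $u$. For $\beta\in U(u)$ we call the corresponding edge the \textbf{$\beta$-edge at $u$}.

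Order the positive roots as they occur as inversions of the $c$-sorting word for the longest element. A parabolic subgroup is \textbf{noncrossing} if its reflections are those below some element of $[1,c]$ in absolute order. A \textbf{line} is a rank two subsystem $\gamma_0<\dots<\gamma_r$ whose parabolic subgroup is noncrossing. Write $\alpha\sim\beta$ if $\alpha$ and $\beta$ are the two ends of a line.

\begin{theorem}[\cite{ReClus,ReSort,RS,PS,STW}]\label{thm:cambback}
The $c$-Cambrian lattice has the following properties.
\begin{enumerate}
\item[(a)] There is a bijection $\beta\mapsto j_\beta$ from positive roots to join-irreducibles such that each edge with root $\beta$ has canonical join label $j_\beta$.
\item[(b)] Some maximal chain has all the positive roots on its edges, in increasing order.
\item[(c)] The sets $U(u)$ are the simple systems of the noncrossing parabolic subgroups, each occurring once.
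\item[(d)] If the ends of a line $\gamma_0<\dots<\gamma_r$ lie in $U(u)$, then the polygon spanned by their edges at $u$ has a \textbf{long side} with roots $\gamma_0,\gamma_1,\dots,\gamma_r$ and a \textbf{short side} with roots $\gamma_r,\gamma_0$.
\end{enumerate}
\end{theorem}

This gives a convenient way to compute. Let $m_\beta$ be the largest element which lies above the lower cover of $j_\beta$ but not above $j_\beta$. By semidistributivity, $u=\bigwedge_{\beta\in U(u)}m_\beta$, and the $\beta$-edge at $u$ leads to $u\vee j_\beta$. Moreover, the sets $U(u)$ are exactly those in which $j_\alpha\le m_\beta$ for all distinct members $\alpha,\beta$ (see \cite{Ba} and \cite[Theorem 5.12]{RST}). By (b), $j_\alpha\le m_\beta$ whenever $\alpha<\beta$. So by (c), for $\alpha>\beta$ we have $j_\alpha\le m_\beta$ if and only if $\alpha\sim\beta$. Thus the sets $U(u)$ are the sets of pairwise $\sim$-related roots, and $N(u)=\{\alpha: j_\alpha\not\le u\}$ satisfies
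\begin{equation}\label{eq:N}
N(u)=\bigcup_{\beta\in U(u)}N_\beta,\qquad\text{where } N_\beta=\{\alpha\ge\beta:\alpha\not\sim\beta\}.
\end{equation}
If $u\lessdot v$ has root $\beta$, then $N(v)$ is the union of all sets $N_\gamma$ contained in $N(u)\setminus\{\beta\}$.

\section{SB-labelings of quotients of $s$-weak order}\label{sec:quot}

By Theorem~\ref{thm:C}, a quotient of a lattice with an SB-labeling need not have one. In this section we show that the following stronger property does pass to quotients.

\begin{definition}
An edge labeling $\lambda$ is \textbf{stable} if, whenever $v$ and $w$ are distinct covers of $u$, the interval $[u,v\vee w]$ is a polygon and
\begin{enumerate}
\item[(S1)] $\lambda(u,v)\ne\lambda(u,w)$;
\item[(S2)] every edge of the polygon has one of these two labels;
\item[(S3)] the last edge of each side has the same label as the first edge of the other side.
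\end{enumerate}
\end{definition}

A stable labeling is clearly an SB-labeling. The first lemma shows that it induces a labeling of any quotient. The idea is to slide an edge upward through polygons until it starts at the top of its class.

\begin{lemma}\label{lem:welldef}
Let $\lambda$ be a stable labeling of $L$, and let $X\lessdot Y$ be an edge of a quotient of $L$. The greatest element $x$ of $X$ has a unique cover $y$ in $Y$. Every edge $u\lessdot v$ with $u\in X$ and $v\in Y$ has label $\lambda(x,y)$.
\end{lemma}

\begin{proof}
The elements of $Y$ above $x$ form a nonempty set closed under meets. Let $y$ be the least one. An element between $x$ and $y$ lies in $X$ or $Y$, so it equals $x$ or $y$. This proves the first claim.

For the second we use downward induction on $u$, the case $u=x$ being done. If $u<x$, choose $w$ with $u\lessdot w\le x$, and put $z=v\vee w$. Then $z\equiv v\vee u=v$. Let $u'\lessdot z$ be the last edge on the side of the polygon $[u,z]$ through $w$. We have $u'=u'\wedge z\equiv u'\wedge v=u$. Thus $u'\in X$, $z\in Y$, and $u'>u$. By (S3) and induction, $\lambda(u,v)=\lambda(u',z)=\lambda(x,y)$.
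\end{proof}

\begin{theorem}\label{thm:quot}
A stable labeling of $L$ induces a stable labeling of every lattice quotient of $L$.
\end{theorem}

\begin{proof}
Let $Y,Y'$ be distinct covers of a class $X$. Take edges $x\lessdot y$ and $x\lessdot y'$ as in Lemma~\ref{lem:welldef}, and put $z=y\vee y'$. Every class in $[X,Y\vee Y']$ meets the polygon $[x,z]$, since a representative $t$ may be replaced by $(t\vee x)\wedge z$. So $[X,Y\vee Y']$ is the union of the images of the two sides.

Let $p$ and $p'$ satisfy $y\le p<z$ and $y'\le p'<z$. Then $p\wedge p'=x$, so $[p]\wedge[p']=X$. Both classes are strictly above $X$, so they are incomparable. In particular neither equals $[z]$. Hence $[X,Y\vee Y']$ is a polygon, and the first and last edges of both sides of $[x,z]$ are not contracted. Conditions (S1)--(S3) are therefore inherited from $[x,z]$.
\end{proof}

The label sequences in Theorem~\ref{thm:lacina} satisfy (S1)--(S3). This yields the first part of Theorem~\ref{thm:A}.

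\begin{corollary}
Lacina's labeling induces an SB-labeling of every lattice quotient of $s$-weak order and of the $s$-Tamari lattice.
\end{corollary}

\begin{remark}
Quotients cannot be replaced by sublattices, even for $s=(1,\dots,1)$. In weak order on $S_6$, let $B$ be the Boolean interval of eight permutations obtained from $36\,25\,14$ by reversing any of the three displayed pairs. Let $y=124356$. Each element of $B$ lies above every atom except $y$, so $B\cup\{\hat0,y,\hat1\}$ is a sublattice. It has two atoms, and their join is $\hat 1$, so an SB-labeling could use only two labels. However, the least element of $B$ has three covers.
\end{remark}

\section{An SB-labeling of framing lattices}\label{sec:fram}

In this section we prove that the following labeling is stable. Informally, it records where the two exchanged routes come together before they cross.

\begin{definition}\label{def:fram}
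Let $C\lessdot C'$ replace $R$ with $R'$, and let $v$ be the first vertex at which $R$ is clockwise from $R'$. Let $e$ and $e'$ be the arcs by which $R$ and $R'$ enter $v$. Define $\lambda(C,C')=e$.
\end{definition}

We keep this notation in the next two lemmas. If $e=e'$, then $R$ would be clockwise from $R'$ at the tail of $e$. Hence $e<e'$. The pair $(e,e')$ is the left corner of the edge in the sense of \cite{BC}. The first lemma is contained in results stated there, and we include a short proof.

\begin{lemma}\label{lem:corner}
The arc $e'$ is the successor of $e$ among the arcs entering $v$. Distinct edges with the same lower endpoint have distinct labels, and so do distinct edges with the same upper endpoint.
\end{lemma}

\begin{proof}
Let $S\in C\cap C'$ pass through $v$. If $S$ enters $v$ by an arc less than $e'$, then coherence with $R'$ gives $vS\le vR'<vR$. If it enters by an arc greater than $e$, then coherence with $R$ gives $vS\ge vR>vR'$. These cannot both hold, so no route of $C$ enters $v$ strictly between $e$ and $e'$. Every arc lies on a route of $C$, because $C$ spans $F$. This proves the first claim.

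The same inequalities show that $R$ is the unique route of $C$ through $e$ whose part after $v$ is greatest. So $C$ and $e$ determine $R$. They then determine $C'$, since $C\setminus\{R\}$ lies in at most two facets of the triangulation. Likewise $R'$ is the unique route of $C'$ through $e'$ whose part after $v$ is least, so $C'$ and $e$ determine $C$.
\end{proof}

Next we recover the label as the leading term of an equation for the wall between $C$ and $C'$. Write $x_g$ for the coordinate function of an arc $g$ on $F$. Call an arc \textbf{free} unless it is the greatest arc entering an inner vertex. By conservation of flow and downward induction on the head of $g$, each $x_g$ is a linear combination of coordinates of free arcs whose heads are at least the head of $g$. There are $\dim F$ free arcs, so their coordinates form a basis of $F^*$.

List the free arcs by increasing head, with arcs having the same inner head in \emph{decreasing} framing order. The \textbf{leading arc} of a nonzero $f\in F^*$ is the first free arc in this list whose coefficient in $f$ is nonzero.

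\begin{lemma}\label{lem:wall}
There is an $f\in F^*$ which vanishes on $C\cap C'$, satisfies $f(R)=1$ and $f(R')=-1$, and has leading arc $e$ with coefficient $1$.
\end{lemma}

\begin{proof}
Let $P$ be the maximal common subpath of $R$ and $R'$ starting at $v$. It ends at an inner vertex $w$, which $R$ and $R'$ leave by arcs $d>d'$. Let $I$ consist of the arcs entering $v$ which are at most $e$, together with the arcs entering a later vertex of $P$ which are less than the arc of $P$ entering that vertex. Let $O$ consist of the arcs leaving $w$ which are at most $d'$, together with the arcs leaving an earlier vertex of $P$ which are less than the arc of $P$ leaving that vertex. Put
\[ f=\sum_{g\in I}x_g-\sum_{g\in O}x_g .\]
Then $f(R)=1$ and $f(R')=-1$.

Let $S\in C\cap C'$. Consider a maximal common subpath of $S$ and $P$, possibly a single vertex, and a vertex $z$ on it. If $S$ enters this subpath by an arc in $I$ and leaves by an arc not in $O$, then $Sz<R'z$ and $zS>zR'$. If it enters by an arc not in $I$ and leaves by an arc in $O$, then $Sz>Rz$ and $zS<zR$. Both contradict coherence. So each such subpath contributes $0$ to $f(S)$, and $f(S)=0$.

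Finally, the arcs of $I$ entering $v$ are free because $e<e'$, and $e$ is the first of them in our list. Every other arc in $I\cup O$ has head greater than $v$. This gives the leading term.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:A}.

\begin{theorem}
The labeling of Definition~\ref{def:fram} is stable. Hence every lattice quotient of a framing lattice admits an SB-labeling.
\end{theorem}

\begin{proof}
Let $C_1,C_2$ be distinct covers of $C$. Then $K=C\cap C_1\cap C_2$ is a codimension two face of the triangulation, so the adjacency graph of the facets containing $K$ is a path or a cycle. These facets form an interval by Theorem~\ref{thm:framback}, so they include $[C,C_1\vee C_2]$. Two saturated chains from $C$ to $C_1\vee C_2$, one through $C_1$ and one through $C_2$, form a cycle. That cycle must be the whole graph. Thus $[C,C_1\vee C_2]$ is a polygon. Modulo the span of $K$, the cones spanned by its elements form a complete fan in a plane.

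The functionals which Lemma~\ref{lem:wall} attaches to the edges of this polygon lie in the two-dimensional annihilator of $K$. The nonzero elements of this space have exactly two leading arcs, say $e_1$ before $e_2$, and only one element $f$ has leading arc $e_2$ with coefficient $1$. So every label in the polygon is $e_1$ or $e_2$. By Lemma~\ref{lem:corner}, the two first edges have distinct labels, as do the two last edges. This proves (S1) and (S2).

If (S3) failed, then the first and last edges of one side would both have label $e_2$. That side would cross both rays of the line $f=0$ from $f>0$ to $f<0$. This is impossible, because a side moves around the fan in a single rotational direction. The final claim follows from Theorem~\ref{thm:quot}.
\end{proof}

\section{SB-labelings in the coincidental types}\label{sec:coin}

The labeling of weak order by simple reflections in \cite{HM} violates (S3) on hexagons, so we need different labelings. By Section~\ref{sec:camb}, a labeling of the walls is stable exactly when the following holds at each codimension two face, with subsystem $\gamma_0,\dots,\gamma_r$.
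\begin{enumerate}
\item[$(*)$] The two incident walls in $\gamma_0^\perp$ share a label, the two in $\gamma_r^\perp$ share a different label, and every other incident wall has one of these two labels.
\end{enumerate}
In types $A$ and $B$ the label of a wall can be taken to depend only on its root.

\begin{lemma}\label{lem:AB}
Weak order has a stable labeling in types $A_n$, $B_n$, and $I_2(m)$.
\end{lemma}

\begin{proof}
In type $I_2(m)$ weak order is a single polygon, and the claim is clear. In type $A$ take the positive roots $e_j-e_i$, and in type $B$ take $e_j$ and $e_j\pm e_i$, where $i<j$. Give these roots, and their walls, the label $j$.

Let $j$ be the largest label in a rank two subsystem. The subsystem contains a root $\gamma$ with smaller label, because the difference of two roots with label $j$ is proportional to such a root. There is only one such $\gamma$, because the $j$th coordinate vanishes on a one-dimensional subspace of the span. All other roots of the subsystem have positive $j$th coordinate, so $\gamma$ is an end. This gives $(*)$.
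\end{proof}

In type $H_3$ we begin by labeling roots, and then correct the labeling in four places.

\begin{lemma}\label{lem:H3}
Weak order has a stable labeling in type $H_3$.
\end{lemma}

\begin{proof}
Let $\varphi=(1+\sqrt5)/2$. In the basis of simple roots, the positive roots are
\[\begin{array}{lllll}
\rt a=(1,0,0)&\rt b=(0,1,0)&\rt c=(0,0,1)&\rt d=(\varphi,1,0)&\rt e=(\varphi,\varphi,0)\\
\rt f=(1,\varphi,0)&\rt g=(0,1,1)&\rt h=(\varphi,1,1)&\rt i=(\varphi,\varphi,\varphi)&\rt j=(1,\varphi,\varphi)\\
\rt k=(\varphi,\varphi^2,1)&\rt l=(\varphi,\varphi^2,\varphi)&\rt m=(\varphi^2,\varphi^2,1)&\rt n=(\varphi^2,\varphi^2,\varphi)&\rt o=(\varphi^2,2\varphi,\varphi).
\end{array}\]
The rank two subsystems with five or three roots, in angular order, are
\begin{gather*}
\rt{adefb},\quad\rt{ahijg},\quad\rt{cinme},\quad\rt{cjlkf},\quad\rt{dmolg},\quad\rt{bkonh},\\
\rt{amk},\quad\rt{anl},\quad\rt{bgc},\quad\rt{bli},\quad\rt{chd},\quad\rt{dnj},\quad\rt{eoj},\quad\rt{ekg},\quad\rt{foi},\quad\rt{fmh}.
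\end{gather*}
Those with two roots are the pairs inside the orthogonal triples $\rt{aco}$, $\rt{bjm}$, $\rt{dik}$, $\rt{ehl}$, $\rt{fgn}$. In the projective plane, each root gives a projective line, each subsystem gives a point, and each wall gives a segment between consecutive points. We label the segments. Start by labeling them according to their roots:
\[ \rt a\mapsto1,\qquad \rt b,\rt d,\rt e,\rt f,\rt l,\rt n,\rt o\mapsto2,\qquad \rt c,\rt g,\rt h,\rt i,\rt j,\rt k,\rt m\mapsto 3 .\]
In each subsystem containing $\rt a$, the other roots share a label, so $(*)$ holds. Elsewhere only $2$ and $3$ occur, and $(*)$ just requires the ends to differ. From the list, this fails only at the four points $\rt{ki}$, $\rt{le}$, $\rt{mj}$, $\rt{nf}$. At each of them, interchange $2$ and $3$ on the two incident segments of $\rt k$, $\rt l$, $\rt m$, $\rt n$, respectively. Then $(*)$ holds at these four points.

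It remains to check the other endpoints of the altered segments. For $x=\rt k,\rt l,\rt m,\rt n$, project along $x$ to the plane spanned by $\rt a,\rt b$. The six subsystems containing $x$ occur on its projective line in the cyclic order of the slopes of their images. Five of them contain $\rt a,\rt d,\rt e,\rt f,\rt b$, with slopes $0,\varphi^{-1},1,\varphi,\infty$. For the four choices of $x$, the sixth contains $\rt i,\rt h,\rt j,\rt g$ and has slope $\varphi^2,-1,\varphi/2,\varphi^{-2}$, respectively. So the other endpoints are
\[ \rt k:\ \rt{cjlkf},\ \rt{bkonh};\qquad \rt l:\ \rt{dmolg},\ \rt{cjlkf};\qquad \rt m:\ \rt{dmolg},\ \rt{cinme};\qquad \rt n:\ \rt{cinme},\ \rt{bkonh}.\]
In each of these subsystems $x$ is interior and the ends have labels $2$ and $3$. Thus $(*)$ holds everywhere.
\end{proof}

\begin{theorem}\label{thm:coin}
If each irreducible component of $W$ has coincidental type, then every lattice quotient of weak order on $W$ admits an SB-labeling.
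\end{theorem}

\begin{proof}
Weak order on $W$ is the product of the weak orders on its components. Label these by Lemmas~\ref{lem:AB} and~\ref{lem:H3}, using disjoint label sets. Two covers in the same factor span a copy of a polygon of that factor. Two covers in different factors span a diamond whose opposite edges have equal labels. So the labeling is stable, and Theorem~\ref{thm:quot} applies.
\end{proof}

\section{Quotients of weak order with no SB-labeling}\label{sec:neg}

In this section we must rule out all SB-labelings, stable or not. Edges with the same root may then have different labels. We first prove two lemmas which limit this freedom, and then apply them in types $D_4$, $F_4$, and $H_4$.

Let $L$ be a Cambrian lattice. Call a set $Z$ of positive roots \textbf{closed} if it contains the interior roots of each line having an end in $Z$. By Theorems~\ref{thm:force} and~\ref{thm:cambback}(d), some congruence then contracts exactly the edges with roots in $Z$. Denote the quotient by $L_Z$. It is also a quotient of weak order.

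Suppose $\lambda$ is an SB-labeling of $L_Z$. We regard it as a labeling of the edges of $L$ with roots outside $Z$. If the first edges of a polygon of $L$ are both labeled, then their labels differ, and the labeled edges of each side use exactly these two labels. For $\beta\notin Z$, let $\lambda_\beta$ be the label of the unique edge going up from $m_\beta$.

\begin{definition}
A root $\alpha$ \textbf{blocks} a root $\beta$ if $\alpha<\beta$ are the ends of a line which has an interior root outside $Z$.
\end{definition}

The next lemma says that the label of a $\beta$-edge is determined once all the roots blocking $\beta$ have been passed.

\begin{lemma}\label{lem:block}
Let $\beta\in U(u)\setminus Z$. If no root in $N(u)$ blocks $\beta$, then the $\beta$-edge at $u$ has label $\lambda_\beta$.
\end{lemma}

\begin{proof}
Use downward induction on $u$. If $U(u)=\{\beta\}$, then $u=m_\beta$. Otherwise choose another $\gamma\in U(u)$, and consider the polygon spanned by the $\beta$-edge and the $\gamma$-edge at $u$. The side starting with $\gamma$ ends with a $\beta$-edge at some $u'>u$. Since $N(u')\subseteq N(u)$, that edge has label $\lambda_\beta$ by induction.

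If $\gamma\in Z$, then the two $\beta$-edges have the same image in $L_Z$, and we are done. Suppose $\gamma\notin Z$. As $\gamma\in N(u)$, it does not block $\beta$. So the side starting with $\gamma$ is either the short side, or a long side whose interior roots all lie in $Z$. In both cases it has just two labeled edges. The label of the $\beta$-edge at $u$ must appear on this side, and it differs from the first label. Hence it equals $\lambda_\beta$.
\end{proof}

Under a further hypothesis, this turns lines into constraints on the labels $\lambda_\beta$ alone.

\begin{lemma}\label{lem:lines}
Let $\Omega$ be a set of positive roots outside $Z$. Suppose that every root $\alpha$ blocking a member of $\Omega$ satisfies $\alpha\le\gamma$ or $\alpha\sim\gamma$ for each $\gamma\in\Omega$. Let $\gamma_0<\dots<\gamma_r$ be a line with $\gamma_0\in\Omega$ and $\gamma_r\notin Z$.
\begin{enumerate}
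\item[(a)] The labels $\lambda_{\gamma_i}$ with $\gamma_i\in\Omega$ take at most two values.
\item[(b)] If $\gamma_r\in\Omega$ and all interior roots of the line lie in $Z$, then $\lambda_{\gamma_0}\neq\lambda_{\gamma_r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $u_0$ with $U(u_0)=\{\gamma_0,\gamma_r\}$, and let $u_0\lessdot u_1\lessdot\cdots$ be the long side of its polygon. Suppose $\alpha$ blocks $\gamma_i\in\Omega$. Then $\alpha<\gamma_r$, so $\alpha\notin N_{\gamma_r}$. By hypothesis $\alpha\notin N_{\gamma_0}$ unless $\alpha=\gamma_0$. In that case $i\ge1$ and $\alpha\notin N(u_1)$. So by \eqref{eq:N} we always have $\alpha\notin N(u_i)$. Lemma~\ref{lem:block} gives $\lambda(u_i,u_{i+1})=\lambda_{\gamma_i}$ for each $\gamma_i\in\Omega$. Both claims follow, since the side uses exactly two labels.
\end{proof}

We now explain how to list the lines. Let $W$ have type $D_4$, $F_4$, or $H_4$, with Coxeter number $h=6$, $12$, or $30$ and unit simple roots $\alpha_s$. Let $S_0\sqcup S_1$ be a bipartition of the diagram, let $c_t$ be the product of the generators in $S_t$ (subscripts modulo $2$), and take $c=c_0c_1$. The longest element is $c^{h/2}=-1$. The positive roots, ordered by $t$, are
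\[ \beta(s,t)=c_0c_1\cdots c_{t-1}(\alpha_s)\qquad(0\le t<h,\ s\in S_t).\]
The order among roots with equal $t$ will not matter. One computes them from $\beta(s,-1)=-\alpha_s$ for $s\in S_1$, from $\beta(s,0)=\alpha_s$ for $s\in S_0$, and from
\begin{equation}\label{eq:mesh}
\beta(s,t+1)+\beta(s,t-1)=\sum_{s'\in S_t}2\cos(\pi/m_{ss'})\,\beta(s',t).
\end{equation}
Ignoring signs of roots, we read $t$ modulo $h$. Then $c$ acts by $t\mapsto t+2$ and $c_0$ acts by $t\mapsto-t$.

Noncrossing parabolic subgroups include the standard ones, are permuted by these two maps, and are closed under intersection. The number of rank two is the Narayana number, which is $24$, $55$, or $158$, respectively. See \cite{Ar} for these facts. In each type we produce that many lines by these operations, so our lists are complete.

We begin with Theorem~\ref{thm:C}, where nothing is contracted.

\begin{theorem}\label{thm:D4}
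In type $D_4$ with $S_0=\{s_0\}$ the central node, the $c$-Cambrian lattice admits no SB-labeling.
\end{theorem}

\begin{proof}
Throughout, $\{i,j,k\}=\{1,2,3\}$. The roots with $t=0,1,\dots,5$ are, respectively,
\[ o=\alpha_0,\quad p_i=\alpha_0+\alpha_i,\quad \theta=\alpha_0+\sigma,\quad q_i=\sigma-\alpha_i,\quad \sigma=\alpha_0+\alpha_1+\alpha_2+\alpha_3,\quad l_i=\alpha_i .\]
The $24$ lines are
\[ (o,p_i,l_i),\quad (p_i,\theta,q_i),\quad (q_i,\sigma,l_i),\quad (p_j,q_k,l_i),\quad \{p_i,p_j\},\quad\{q_i,q_j\},\quad\{l_i,l_j\}.\]
The fourth is the intersection of the standard subsystem omitting $\alpha_k$ with the $c$-translate of the one omitting $\alpha_i$. The others are translates of standard lines. Hence
\begin{gather*}
N_{l_i}=\{l_i\},\qquad N_\sigma=\{\sigma,l_1,l_2,l_3\},\qquad N_{q_i}=\{q_i,\sigma,l_j,l_k\},\qquad N_\theta=\{\alpha:\alpha\ge\theta\},\\
N_{p_i}=\{p_i,\theta,q_j,q_k,\sigma,l_i\},\qquad N_o=\{\alpha:\alpha\le\sigma\}.
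\end{gather*}

Suppose $\lambda$ is an SB-labeling, and take $Z=\emptyset$. Name each element $u$ by the set $U(u)$. Put $a_i=\lambda_{p_i}$, $g_i=\lambda_{q_i}$, and $z_i=\lambda_{l_i}$. Nothing blocks $o$, $p_i$, or $\sigma$, and only $p_i$ blocks $q_i$. So by Lemma~\ref{lem:block}, the edges going up from $\{p_1,p_2,p_3\}$, from $\{q_1,q_2,q_3\}$, and from $\{l_1,l_2,l_3\}$ have the labels $a_i$, $g_i$, and $z_i$, respectively. Thus each of these three triples consists of distinct labels.

Call the labels of the edges going up from $\hat0=\{o,l_1,l_2,l_3\}$ by the names $0,1,2,3$, so $\lambda_o=0$. Opposite edges of a diamond have equal labels. Therefore the $l_i$-edges at $\{o,l_i,l_j\}$ and $\{o,l_i\}$ have label $i$, and the $l_i$-edges at $\{p_j,l_i,l_k\}$ and $\{p_j,l_i\}$ have a common label $y_{ij}$. Let $x_i$ be the label of the $l_i$-edge at $\{q_i,l_i\}$.

The table lists five families of pentagons. In each, the short side starts with an $l_i$-edge. The elements are computed by the rule following \eqref{eq:N}, and the remaining labels come from Lemma~\ref{lem:block}.
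\[\begin{array}{clccc}
&\text{start of long side}&\text{its roots}&\text{its labels}&\text{first label of short side}\\ \hline
\text{(P1)}&\{o,l_i,l_j\}\lessdot\{p_i,p_j\}\lessdot\{p_j,l_i\}&o,p_i,l_i&0,a_i,y_{ij}&i\\
\text{(P2)}&\{o,l_i\}\lessdot\{p_i\}\lessdot\{l_i\}&o,p_i,l_i&0,a_i,z_i&i\\
\text{(P3)}&\{p_j,l_i\}\lessdot\{q_k\}\lessdot\{l_i,l_j\}&p_j,q_k,l_i&a_j,g_k,z_i&y_{ij}\\
\text{(P4)}&\{p_j,l_i,l_k\}\lessdot\{q_i,q_k\}\lessdot\{q_i,l_i\}&p_j,q_k,l_i&a_j,g_k,x_i&y_{ij}\\
\text{(P5)}&\{q_i,l_i\}\lessdot\{\sigma\}\lessdot\{l_1,l_2,l_3\}&q_i,\sigma,l_i&g_i,\lambda_\sigma,z_i&x_i
\end{array}\]
By (P1) and (P2), we have $a_i,y_{ij},z_i\in\{0,i\}$. There are two cases.

Suppose $a_i=i$ for all $i$. Then $z_i\ne a_j$, so (P3) gives $y_{ij}=z_i$. By (P4), $x_i\in\{z_i,j\}\cap\{z_i,k\}$, so $x_i=z_i$. By (P5), $\lambda_\sigma\in\{g_i,z_i\}$ for all three values of $i$. This is impossible, since $\lambda_\sigma$ equals at most one $g_i$ and at most one $z_i$.

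Otherwise we may assume $a_1=0$, so $a_2=2$ and $a_3=3$. By (P1), $y_{12}=y_{13}=1$. By (P3), $y_{21}$ and $y_{31}$ differ from $a_1$, so $y_{21}=2$ and $y_{31}=3$. Again by (P3),
\[ g_3\in\{a_1,y_{21}\}\cap\{a_2,y_{12}\}=\{2\},\]
and likewise $g_2=3$. Now $g_1$ is neither $2$ nor $3$, and it lies in both $\{2,y_{32}\}$ and $\{3,y_{23}\}$. Hence $y_{32}=y_{23}=0$. Finally (P3) gives $z_3\in\{2,0\}$ and $z_2\in\{3,0\}$. So $z_2=z_3=0$, a contradiction.
\end{proof}

In the other two types we contract enough roots for Lemma~\ref{lem:lines} to apply. It produces a sequence of labels in which nearby terms differ while certain arithmetic progressions use only two labels, and no such sequence exists.

\begin{proposition}\label{prop:F4}
Some lattice quotient of weak order of type $F_4$ admits no SB-labeling.
\end{proposition}

\begin{proof}
Each $S_t$ contains one leaf of the diagram and one other node. Call the corresponding roots $X_t$ and $Y_t$. Then \eqref{eq:mesh} reads $X_{t+1}+X_{t-1}=Y_t$ and $Y_{t+1}+Y_{t-1}=\sqrt2\,Y_t+X_t$. The coefficient of the simple root $X_0$ is as follows.
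\[\begin{array}{c|cccccccccccc}
t&0&1&2&3&4&5&6&7&8&9&10&11\\\hline
X_t&1&0&0&\sqrt2&1&0&1&\sqrt2&0&0&1&0\\
Y_t&0&1&\sqrt2&1&\sqrt2&2&\sqrt2&1&\sqrt2&1&0&0
\end{array}\]
Its zero set $\Pi$ is a standard subsystem, and the shift $\Pi+1$ is the standard subsystem omitting the other leaf. So every shift of $\Pi$ is noncrossing. The shifts of $\Pi\cap(\Pi+k)$ for $k=1,2,3,4$ are
\[ \{X_t,Y_{t+2},Y_{t+3},X_{t+5}\},\quad \{X_t,Y_{t+1},X_{t+2}\},\quad \{X_t,X_{t+3},X_{t+6},X_{t+9}\},\quad \{X_t,X_{t+4},X_{t+8}\},\]
with indices modulo $12$. Pairs of commuting generators give $\{X_t,Y_t\}$ and $\{X_t,X_{t+1}\}$. These are all $12+12+3+4+12+12=55$ lines.

Let $Z=\{Y_2,\dots,Y_9\}$. A root of $Z$ is interior in every line of size at least three containing it, so $Z$ is closed. Let $\Omega=\{X_0,\dots,X_{10}\}$. From the list, the only roots blocking a member of $\Omega$ are $X_0,X_1,X_2$, and $Y_0$. The first three are pairwise $\sim$-related, and $Y_0\sim X_0$. So Lemma~\ref{lem:lines} applies.

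Suppose $\lambda$ is an SB-labeling of $L_Z$, and put $x_i=\lambda_{X_i}$ for $0\le i\le 10$. Then $x_i\ne x_j$ when $|i-j|\in\{1,2,5\}$, except possibly when $\{i,j\}=\{0,2\}$. Also the $x_i$ take at most two values on each of the index sets
\[ \{0,3,6,9\},\quad\{1,4,7,10\},\quad\{2,5,8\},\quad\{0,4,8\},\quad\{1,5,9\},\quad\{2,6,10\}.\]
Thus, within one index set, two terms which differ from a third are equal. Two of $x_2,x_6,x_{10}$ are equal, and each possibility puts three values on one index set.
\begin{enumerate}
\item[(1)] Let $x_2=x_6$. Both $x_5$ and $x_8$ differ from $x_6=x_2$, so $x_8=x_5$. Since $x_3\ne x_2=x_6$, we have $x_0\in\{x_3,x_6\}$. The terms $x_4,x_5$ differ from each other and from $x_3,x_6$. So $x_0,x_4,x_8$ are distinct.
\item[(2)] Let $x_2=x_{10}$. Both $x_5$ and $x_8$ differ from $x_{10}=x_2$, so $x_5=x_8$. Both $x_1$ and $x_7$ differ from $x_2=x_{10}$, so $x_1=x_7$. Then $(x_1,x_5,x_9)=(x_7,x_8,x_9)$ has distinct entries.
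\item[(3)] Let $x_6=x_{10}$. All of $x_1,x_4,x_7$ differ from $x_6=x_{10}$, so they are equal. Since $x_5\ne x_4=x_1$ and $x_9\ne x_7=x_1$, we get $x_5=x_9$. Both $x_0$ and $x_6$ differ from $x_5=x_9$, so $x_0=x_6$. Then $(x_0,x_4,x_8)=(x_6,x_7,x_8)$ has distinct entries.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:H4}
Some lattice quotient of weak order of type $H_4$ admits no SB-labeling.
\end{proposition}

\begin{proof}
Name the nodes $P,Q,R,X$ along the diagram, with $m_{PQ}=5$, and let $S_0=\{Q,X\}$. Write $X_t$ for $\beta(X,t)$, and similarly for the other nodes. By \eqref{eq:mesh}, the coefficient of $\alpha_X$ is as follows. It is symmetric under $t\mapsto28-t$ and vanishes at $t=29$.
\[\begin{array}{c|ccccccccccccccc}
t&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\\hline
X_t\text{ or }R_t&1&1&0&0&0&\varphi&\varphi&\varphi&0&1&1&\varphi^2&\varphi&\varphi&0\\
Q_t\text{ or }P_t&0&0&1&\varphi&\varphi&1&\varphi&\varphi&\varphi^2&\varphi^2&\varphi^2&\varphi&\varphi^2&\varphi^2&2\varphi
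\end{array}\]
Let $\Pi$ be its zero set. For $t$ even and indices modulo $30$, the images of the standard lines are
\begin{gather*}
\{Q_t,X_t\},\quad\{P_{t+1},R_{t+1}\},\quad\{X_t,P_{t+1}\},\quad\{P_{t-1},X_t\},\quad\{X_t,R_{t+1},X_{t+2}\},\\
\{X_t,Q_{t+2},R_{t+3}\},\quad\{R_{t-3},Q_{t-2},X_t\},\quad\{X_t,P_{t+3},Q_{t+4},P_{t+5},X_{t+8}\}.
\end{gather*}
The even shifts of $\Pi\cap(\Pi+k)$ for $k=4,14,6,10$ are
\begin{gather*}
\{X_t,R_{t+5},P_{t+7},R_{t+9},X_{t+14}\},\qquad\{X_t,X_{t+4}\},\\
\{X_t,X_{t+6},X_{t+12},X_{t+18},X_{t+24}\},\qquad\{X_t,X_{t+10},X_{t+20}\}.
\end{gather*}
These are all $10\cdot15+3+5=158$ lines. Let
\[ Z=\{Q_2,Q_4,\dots,Q_{26}\}\cup\{P_3,P_5,\dots,P_{25}\}\cup\{R_5,R_7,\dots,R_{23}\}.\]
The only lines of size at least three with an end in $Z$ are $\{R_t,Q_{t\pm1},X_{t\pm3}\}$ with $5\le t\le23$. Their interior roots lie in $Z$, so $Z$ is closed. Let $\Omega=\{X_0,X_2,\dots,X_{24}\}$. The only roots blocking a member of $\Omega$ are $X_0,X_2,X_4$. They do so through the lines $\{X_0,R_1,X_2\}$ and $\{X_2,R_3,X_4\}$ and through the last two families. These three roots are pairwise $\sim$-related, so Lemma~\ref{lem:lines} applies.

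Suppose $\lambda$ is an SB-labeling of $L_Z$, and put $x_i=\lambda_{X_{2i}}$ for $0\le i\le12$. Then $x_i\ne x_j$ when $|i-j|\in\{1,2,4,7\}$, except possibly when $\{i,j\}$ is $\{0,1\}$ or $\{1,2\}$. Also the $x_i$ take at most two values on each of the index sets
\[ \{0,3,6,9,12\},\quad\{1,4,7,10\},\quad\{2,5,8,11\},\quad\{0,5,10\},\quad\{1,6,11\},\quad\{2,7,12\}.\]
Two of $x_2,x_7,x_{12}$ are equal, and again each possibility gives a contradiction.
\begin{enumerate}
\item[(1)] Let $x_2=x_7$. Both $x_5$ and $x_{11}$ differ from $x_7=x_2$, so $x_{11}=x_5$. Since $x_4\ne x_2=x_7$, we have $x_1\in\{x_4,x_7\}$. The terms $x_5,x_6$ differ from each other and from $x_4,x_7$. So $x_1,x_6,x_{11}$ are distinct.
\item[(2)] Let $x_2=x_{12}$. Both $x_0$ and $x_9$ differ from $x_2=x_{12}$, so $x_0=x_9$. Both $x_5$ and $x_8$ differ from $x_{12}=x_2$, so $x_5=x_8$. Then $(x_0,x_5,x_{10})=(x_9,x_8,x_{10})$ has distinct entries.
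\item[(3)] Let $x_7=x_{12}$. All of $x_0,x_6,x_9$ differ from $x_7=x_{12}$, so they are equal. Since $x_5\ne x_6=x_0$ and $x_{10}\ne x_9=x_0$, we get $x_5=x_{10}$. Both $x_1$ and $x_7$ differ from $x_5=x_{10}$, so $x_1=x_7$. Then $(x_1,x_6,x_{11})=(x_7,x_9,x_{11})$ has distinct entries.\qedhere
\end{enumerate}
\end{proof}

These three obstructions complete the classification, which contains Theorem~\ref{thm:B}.

\begin{theorem}
For a finite Coxeter group $W$, the following are equivalent.
\begin{enumerate}
\item[(1)] Each irreducible component of $W$ has type $A_n$, $B_n$, $H_3$, or $I_2(m)$.
\item[(2)] Weak order on $W$ has a stable labeling.
\item[(3)] Every lattice quotient of weak order on $W$ admits an SB-labeling.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:coin} shows that (1) implies (2), and Theorem~\ref{thm:quot} shows that (2) implies (3). If (1) fails, then $W$ has a standard parabolic subgroup $W_J$ of type $D_4$, $F_4$, or $H_4$. Weak order on $W_J$ is a lattice quotient of weak order on $W$ \cite{ReCh}. So (3) fails by Theorem~\ref{thm:D4}, Proposition~\ref{prop:F4}, or Proposition~\ref{prop:H4}.
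\end{proof}

\begin{corollary}
Every Cambrian lattice of coincidental type admits an SB-labeling. In each of the types $D_n$ $(n\ge4)$, $E_6$, $E_7$, $E_8$, some Cambrian lattice admits none.
\end{corollary}

\begin{proof}
The first claim is a case of Theorem~\ref{thm:coin}. For the second, choose a Coxeter element in which the branch node precedes its three neighbors. Its Cambrian lattice has the lattice of Theorem~\ref{thm:D4} as a lower interval, and SB-labelings restrict to intervals.
\end{proof}

\begin{remark}
We have not determined which individual Cambrian lattices outside the coincidental types admit SB-labelings. In particular, our examples in types $F_4$ and $H_4$ are proper quotients of Cambrian lattices, so they do not decide M\"uhle's conjecture for those two groups.
\end{remark}

\end{document}
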